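\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}

\numberwithin{equation}{section}

\title{Noncommutative friezes and additive angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cuntz, Holm and J{\o}rgensen proved that the local relations defining a noncommutative frieze imply all of Berenstein and Retakh's triangle relations and exchange relations. We give a short proof, valid over any ring, which consists of a symmetry observation and one induction on differences of angles. For an $m$-gon it uses only $(m-2)^2$ of the local relations, and we show that none of these can be omitted.
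\end{abstract}

\maketitle

\section{Introduction}

The frieze patterns of Coxeter \cite{Cox71} and of Conway and Coxeter \cite{CC73} are defined by a rule on neighbouring entries. When the entries are placed on the diagonals of a polygon, this rule propagates to a Ptolemy relation for every pair of crossing diagonals; see \cite[Theorem 3.3]{CHJ20} for a version with coefficients.

Berenstein and Retakh \cite{BR18} found a noncommutative form of this picture. Diagonals are directed, Ptolemy relations become exchange relations, and each triangle contributes a relation of its own. Cuntz, Holm and J{\o}rgensen \cite{CHJ24a} defined a noncommutative frieze by requiring only the local relations of both kinds, which we recall in Section \ref{sec:local}. Their main result is the following \cite[Theorem 7.1]{CHJ24a}.
\medskip

\noindent
{\bf Theorem.}
{\em Over an arbitrary ring, every triangle relation and every noncommutative exchange relation holds in every noncommutative frieze on a polygon.}
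\medskip

The proof in \cite{CHJ24a} enlarges the set of known relations in stages. It treats triangles with one boundary edge, then quadrangles with three consecutive vertices, and derives propagation formulae and a formula for products of $\mu$-matrices. From these it obtains relations for quadrangles with one boundary edge, then all triangle relations, and finally all exchange relations. This takes eight intermediate results and three inductions. We know of no other proof; the later papers \cite{CHJ24b} and \cite{CHJ26} quote the theorem from \cite{CHJ24a}.

In this paper we prove all relations at once, directly from the definitions. In Section \ref{sec:angles} we insert signs, so that triangle and exchange relations become instances of one equation. This equation expresses the additivity of angles at a vertex $p$, but it is symmetric in $p$ and a second vertex $q$. Hence additivity at one vertex implies additivity at every vertex. In Section \ref{sec:main} we build the polygon one vertex at a time. The local relations say that additivity at $p$ survives when $p+1$ is added, and the symmetry then moves it to $p+1$. This proves the theorem, under weaker hypotheses (Theorem \ref{thm:main}). Section \ref{sec:consequences}, which is not needed for the proof, recovers the propagation formulae and shows that the weaker hypotheses are irredundant.

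Several ingredients come from earlier work. Noncommutative angles, and the reading of exchange relations as their additivity, are due to Berenstein and Retakh \cite[Sections 1 and 2.4]{BR18}. The signs are the usual ones for Pl\"ucker coordinates. Signed entries and the equation called $E_{p,q}(i,k)$ below also appear in Ramani's work on presentations for marked surfaces \cite[Section 6.12]{Ram26}, where such equations are deduced from a different set of relations (we have seen only an excerpt of that preprint). For commutative friezes, Maldonado \cite[Lemma 2.2]{Mal22} derives the Ptolemy relations by induction over intervals of vertices, likewise using only local relations which do not wrap around the polygon. Our contribution is the change of vertex in Lemma \ref{lem:change} as the device driving the induction, which removes the need for the intermediate families of relations and for matrices.

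\section{Noncommutative polygons and local relations} \label{sec:local}

Throughout, $R$ is a ring with identity and $R^{\ast}$ is its group of units. We fix a polygon $\mathcal{P}$ with $m\ge 3$ vertices, labelled $0,1,\ldots,m-1$ in cyclic order, and write $\mathrm{diag}(\mathcal{P})$ for the set of ordered pairs of distinct vertices. We also fix a map
$$c:\mathrm{diag}(\mathcal{P})\to R^{\ast},\qquad (i,k)\mapsto c_{i,k}.$$

\begin{Definition}[Berenstein, Retakh \cite{BR18}] \label{def:relations}
\begin{enumerate}
\item[{(a)}] Three distinct vertices $i,p,q$ give the {\em triangle relation}
\begin{equation} \label{eq:triangle}
c_{i,p}c_{q,p}^{-1}c_{q,i} = c_{i,q}c_{p,q}^{-1}c_{p,i}.
\end{equation}
\item[{(b)}] A quadrangle with diagonals $(i,k)$ and $(p,q)$ gives the {\em (noncommutative) exchange relation} for $(i,k)$,
\begin{equation} \label{eq:exchange}
c_{i,k} = c_{i,p}c_{q,p}^{-1}c_{q,k} + c_{i,q}c_{p,q}^{-1}c_{p,k}.
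\end{equation}
\end{enumerate}
\end{Definition}

\begin{Definition}[{\cite[Definition 3.1]{CHJ24a}}] \label{def:frieze}
Here indices are read modulo $m$.
\begin{enumerate}
\item[{(a)}] The {\em local triangle relations} are, for each vertex $p$,
\begin{equation} \label{eq:L1}
c_{p,p+1}c_{p-1,p+1}^{-1}c_{p-1,p} = c_{p,p-1}c_{p+1,p-1}^{-1}c_{p+1,p}.
\end{equation}
\item[{(b)}] The {\em local exchange relations} are the exchange relations for the four directed diagonals of each quadrangle with vertices $i,i+1,p,p+1$. Two of the four are
\begin{align}
c_{i+1,p+1} &= c_{i+1,p}c_{i,p}^{-1}c_{i,p+1} + c_{i+1,i}c_{p,i}^{-1}c_{p,p+1}, \label{eq:L2}\\
c_{p+1,i+1} &= c_{p+1,p}c_{i,p}^{-1}c_{i,i+1} + c_{p+1,i}c_{p,i}^{-1}c_{p,i+1}. \label{eq:L3}
\end{align}
\item[{(c)}] We call $c$ a {\em noncommutative frieze} if all relations in (a) and (b) hold.
\end{enumerate}
\end{Definition}

\section{Signs and angles} \label{sec:angles}

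No relations are imposed on $c$ in this section. We order the vertices as integers and put
$$a_{i,k}=c_{i,k}\ \text{ if } i<k,\qquad a_{i,i}=0,\qquad a_{i,k}=-c_{i,k}\ \text{ if } i>k.$$
For vertices $p\neq q$ and arbitrary vertices $i,k$ we consider the equation
$$E_{p,q}(i,k):\qquad a_{i,k} = a_{i,p}a_{q,p}^{-1}a_{q,k} + a_{i,q}a_{p,q}^{-1}a_{p,k}.$$
Note that $E_{p,q}(i,k)$ and $E_{q,p}(i,k)$ are the same equation.

\begin{Lemma} \label{lem:signs}
The triangle relation \eqref{eq:triangle} is equivalent to $E_{p,q}(i,i)$, and the exchange relation \eqref{eq:exchange} is equivalent to $E_{p,q}(i,k)$.
\end{Lemma}

\begin{proof}
The left side of $E_{p,q}(i,i)$ is $0$. The two products on its right side use the same three diagonals in opposite directions, so they carry opposite signs. This gives \eqref{eq:triangle}.

If $(i,k)$ crosses $(p,q)$, we may assume $p<q$, and there are four possible orders. The signs of the factors in $E_{p,q}(i,k)$ are as follows.
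$$\begin{array}{c|c|c|c}
 & a_{i,k} & a_{i,p}a_{q,p}^{-1}a_{q,k} & a_{i,q}a_{p,q}^{-1}a_{p,k} \\ \hline
i<p<k<q & + & {+}\,{-}\,{-} & {+}\,{+}\,{+} \\
p<i<q<k & + & {-}\,{-}\,{+} & {+}\,{+}\,{+} \\
k<p<i<q & - & {-}\,{-}\,{-} & {+}\,{+}\,{-} \\
p<k<q<i & - & {-}\,{-}\,{-} & {-}\,{+}\,{+}
\end{array}$$
In each row the three terms have the same sign, and cancelling it gives \eqref{eq:exchange}.
\end{proof}

\begin{Definition} \label{def:additive}
For vertices $i,k\neq p$, the {\em signed angle} at $p$ is
$$T_p(i,k)=a_{i,p}^{-1}a_{i,k}a_{p,k}^{-1}.$$
In particular $T_p(i,i)=0$. A set $V$ of vertices is {\em additive at} $p\in V$ if there are elements $x_i\in R$ with
$$T_p(i,k)=x_k-x_i\qquad\text{for all } i,k\in V\setminus\{p\}.$$
\end{Definition}

Multiplying $E_{p,q}(i,k)$ by $a_{i,p}^{-1}$ on the left and by $a_{p,k}^{-1}$ on the right shows that, for $i,k,q\neq p$,
\begin{equation} \label{eq:angles}
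E_{p,q}(i,k)\quad\Longleftrightarrow\quad T_p(i,k)=T_p(i,q)+T_p(q,k).
\end{equation}

\begin{Lemma}[Change of vertex] \label{lem:change}
Suppose that $V$ is additive at $p$, and let $q\in V\setminus\{p\}$. Then $E_{p,q}(i,k)$ holds for all $i,k\in V$, and $V$ is additive at $q$.
\end{Lemma}

\begin{proof}
For $i,k\neq p$, the equation $E_{p,q}(i,k)$ follows from \eqref{eq:angles}, since $x_k-x_i=(x_q-x_i)+(x_k-x_q)$. For $i=p$ or $k=p$ it is trivial: one summand vanishes and the other is $a_{i,k}$.

Now we read the same equation as $E_{q,p}(i,k)$. By \eqref{eq:angles},
$$T_q(i,k)=T_q(i,p)+T_q(p,k)\qquad\text{for all } i,k\in V\setminus\{q\}.$$
The case $k=i$ gives $T_q(i,p)=-T_q(p,i)$. Hence $T_q(i,k)=T_q(p,k)-T_q(p,i)$, so $V$ is additive at $q$.
\end{proof}

\section{From local relations to all relations} \label{sec:main}

Every noncommutative frieze satisfies the hypotheses of the next result, which therefore contains the theorem from the introduction.

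\begin{Theorem} \label{thm:main}
Suppose that for each $p$ with $1\le p\le m-2$ the map $c$ satisfies \eqref{eq:L1}, as well as \eqref{eq:L2} and \eqref{eq:L3} for $0\le i\le p-2$. Then $E_{p,q}(i,k)$ holds for all vertices $i,k$ and $p\neq q$. In particular, all triangle relations and all exchange relations hold.
\end{Theorem}

\begin{proof}
We show by induction on $p=1,\ldots,m-1$ that $\{0,\ldots,p\}$ is additive at $p$. For $p=1$ this only says that $T_1(0,0)=0$.

Let $1\le p\le m-2$, write $T=T_p$, and suppose that $T(i,k)=x_k-x_i$ for $0\le i,k\le p-1$. By Lemma \ref{lem:signs}, the relations \eqref{eq:L2} and \eqref{eq:L3} are $E_{p,i}(i+1,p+1)$ and $E_{p,i}(p+1,i+1)$. So \eqref{eq:angles} yields, for $0\le i\le p-2$,
\begin{align*}
T(i+1,p+1) &= (x_i-x_{i+1})+T(i,p+1),\\
T(p+1,i+1) &= T(p+1,i)+(x_{i+1}-x_i).
\end{align*}
This means that the two elements
$$y=x_i+T(i,p+1)\qquad\text{and}\qquad z=x_i-T(p+1,i)$$
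do not depend on $i\in\{0,\ldots,p-1\}$. Inverting both sides of \eqref{eq:L1} gives
$$T(p-1,p+1)=-T(p+1,p-1),$$
so taking $i=p-1$ shows that $y=z$. Put $x_{p+1}=y$. Then $T(i,k)=x_k-x_i$ for all $i,k\in\{0,\ldots,p-1,p+1\}$. Thus $\{0,\ldots,p+1\}$ is additive at $p$, and hence at $p+1$ by Lemma \ref{lem:change}. This completes the induction.

The set of all vertices is now additive at $m-1$. By Lemma \ref{lem:change} it is additive at every vertex $p$, and by the same lemma all equations $E_{p,q}(i,k)$ hold. By Lemma \ref{lem:signs} these include all triangle relations and all exchange relations.
\end{proof}

\section{Propagation and independence of the relations} \label{sec:consequences}

The propagation formulae \cite[Theorem 6.3]{CHJ24a}, which are a step in the original proof, are special cases of Theorem \ref{thm:main}.

\begin{Corollary}
Let $c$ be a noncommutative frieze. Put $c_{i,i}=0$ and read indices modulo $m$. Then for all vertices $i\neq j$ we have
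\begin{align*}
c_{i,j+1} &= c_{i,j}c_{j-1,j}^{-1}c_{j-1,j+1}-c_{i,j-1}c_{j,j-1}^{-1}c_{j,j+1},\\
c_{j+1,i} &= c_{j+1,j-1}c_{j,j-1}^{-1}c_{j,i}-c_{j+1,j}c_{j-1,j}^{-1}c_{j-1,i}.
\end{align*}
\end{Corollary}

\begin{proof}
Definition \ref{def:frieze} is invariant under rotating the labels, so we may take $j=1$. Both formulae are trivial for $i=0$. For $i\ge 2$ they are $E_{0,1}(i,2)$ and $E_{0,1}(2,i)$.
\end{proof}

For $m\ge 5$, Definition \ref{def:frieze} lists $m+2m(m-3)$ relations, whereas Theorem \ref{thm:main} assumes $(m-2)+2\binom{m-2}{2}=(m-2)^2$ of them. To see that these are independent we perturb the following frieze.

\begin{Example} \label{ex:linear}
Let $R=\mathbb{Q}$ and $c_{i,k}=|k-i|$, so that $a_{i,k}=k-i$. Then
$$T_p(i,k)=\frac{k-i}{(p-i)(k-p)}=\frac{1}{k-p}-\frac{1}{i-p}.$$
The set of all vertices is additive at every $p$, so $c$ is a noncommutative frieze by Lemmas \ref{lem:change} and \ref{lem:signs}.
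\end{Example}

\begin{Proposition}
For each of the $(m-2)^2$ relations assumed in Theorem \ref{thm:main}, there is a map $c:\mathrm{diag}(\mathcal{P})\to\mathbb{Q}^{\ast}$ which violates this relation and satisfies all the other assumed relations.
\end{Proposition}

\begin{proof}
Call $|r-s|$ the length of the entry $c_{r,s}$. Relation \eqref{eq:L1} can be solved uniquely for $c_{p+1,p-1}$ in terms of $c_{p-1,p+1}$ and entries of length $1$. Relations \eqref{eq:L2} and \eqref{eq:L3} can be solved uniquely for $c_{i,p+1}$ and $c_{p+1,i}$, respectively, in terms of shorter entries. In this way the assumed relations correspond bijectively to the entries other than $c_{r,r+1}$, $c_{r+1,r}$ and $c_{r,r+2}$ (indices not reduced modulo $m$).

Give the latter entries their values from Example \ref{ex:linear}, and compute the others in order of increasing length. When the chosen relation is used, add $\varepsilon\in\mathbb{Q}$ to the value it prescribes. For $\varepsilon=0$ we recover Example \ref{ex:linear}. By continuity, all entries are defined and non-zero for small $\varepsilon\neq 0$. Then the chosen relation fails and the other assumed relations hold.
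\end{proof}

The number of entries left free in this proof is $m(m-1)-(m-2)^2=3m-4$. It agrees with the rank of the free triangle group of an $m$-gon found by Berenstein and Retakh \cite[Theorem 2.7]{BR18}.

\begin{thebibliography}{99}

\bibitem{BR18}
A.~Berenstein, V.~Retakh, {\em Noncommutative marked surfaces}, Adv. Math. 328 (2018), 1010--1087; arXiv:1510.02628.

\bibitem{CC73}
J.~H.~Conway, H.~S.~M.~Coxeter, {\em Triangulated polygons and frieze patterns}, Math. Gaz. 57 (1973), 87--94 and 175--183.

\bibitem{Cox71}
H.~S.~M.~Coxeter, {\em Frieze patterns}, Acta Arith. 18 (1971), 297--310.

\bibitem{CHJ20}
M.~Cuntz, T.~Holm, P.~J{\o}rgensen, {\em Frieze patterns with coefficients}, Forum Math. Sigma 8 (2020), e17; arXiv:1909.02332.

\bibitem{CHJ24a}
M.~Cuntz, T.~Holm, P.~J{\o}rgensen, {\em Noncommutative frieze patterns with coefficients}, arXiv:2403.09156.

\bibitem{CHJ24b}
M.~Cuntz, T.~Holm, P.~J{\o}rgensen, {\em Non-commutative friezes and their determinants, the non-commutative Laurent phenomenon for weak friezes, and frieze gluing}, arXiv:2410.13507.

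\bibitem{CHJ26}
M.~Cuntz, T.~Holm, P.~J{\o}rgensen, {\em Non-commutative frieze patterns over quaternion algebras and other normed division rings}, arXiv:2609.32257.

\bibitem{Mal22}
J.~P.~Maldonado, {\em Frieze matrices and friezes with coefficients}, arXiv:2207.04120.

\bibitem{Ram26}
M.~Ramani, {\em A theory of noncommutative divisors}, arXiv:2611.14936.

\end{thebibliography}

\end{document}
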